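# MODULES LYING ON FINITELY MANY SHORT CHAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the faithful modules over artin algebras which are the middle of only finitely many short chains. They are exactly the modules built from connecting components of generalized double tilted algebras.

## 1. Introduction

All algebras are artin algebras over a commutative artin ring $R$. For an algebra $A$, we write $\operatorname{mod}A$ for the category of finitely generated right $A$-modules and $\operatorname{ind}A$ for its subcategory of indecomposable modules. Further, $\Gamma_A$ is the Auslander–Reiten quiver, $D$ is the standard duality, $\tau=D\operatorname{Tr}$ and $\tau^-=\operatorname{Tr}D$. "Almost all" means all but finitely many up to isomorphism.

A *short chain* with middle $M$ is a sequence $X\to M\to\tau X$ of nonzero homomorphisms with $X$ indecomposable [3], [13]. We count short chains by the isomorphism classes of $X$. Jaworska, Malicki and Skowroński proved in [7], building on [6], that if $M$ is the middle of no short chain, then $M\cong\operatorname{Hom}_H(T,I)$ over a tilted quotient algebra $\operatorname{End}_H(T)$ of $A$. Here $H$ is hereditary, $T$ is tilting and $I$ is injective. The purpose of this paper is to allow any finite number of short chains.

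The algebras which then appear were introduced by Reiten and Skowroński [12]; we use the terminology of [11]. A component $\mathcal C$ of $\Gamma_A$ is *almost acyclic* if only finitely many of its modules lie on oriented cycles. It is *generalized standard* if $\operatorname{rad}^\infty$ vanishes between its modules. It is *separating* if the other components split into families $\mathcal P$ and $\mathcal Q$ such that:

- (S1) $\mathcal C$ is sincere and generalized standard;
- (S2) $\operatorname{Hom}(\mathcal Q,\mathcal P)=\operatorname{Hom}(\mathcal Q,\mathcal C)=\operatorname{Hom}(\mathcal C,\mathcal P)=0$;
- (S3) every homomorphism from $\mathcal P$ to $\mathcal Q$ factors through $\operatorname{add}\mathcal C$.

An indecomposable algebra is *generalized double tilted* if it has a separating almost acyclic component, called a *connecting component*. This class contains the indecomposable tilted and representation-finite algebras, and also wild algebras of arbitrarily large global dimension.

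The *convex hull* of $M$ consists of the modules lying on paths of nonzero homomorphisms in $\operatorname{ind}A$ which start and end at direct summands of $M$. Our main result is as follows.

**Theorem 1.1.** *Let $A$ be an algebra, $M$ a nonzero module in $\operatorname{mod}A$, and $B=A/\operatorname{ann}_A(M)$. Consider the following statements:*

1. *$M$ is the middle of only finitely many short chains in $\operatorname{mod}A$.*
2. *$M$ is the middle of only finitely many short chains in $\operatorname{mod}B$.*
3. *The convex hull of $M$ in $\operatorname{ind}B$ is finite.*
4. *$B=B_1\times\dots\times B_m$ with all $B_j$ generalized double tilted, and $M\in\operatorname{add}(\mathcal C_1\cup\dots\cup\mathcal C_m)$ for connecting components $\mathcal C_j$ of $\Gamma_{B_j}$.*

*Then $(1)\Rightarrow(2)\Leftrightarrow(3)\Leftrightarrow(4)$. If $M$ is the middle of no short chain, then moreover $B=\operatorname{End}_H(T)$ is tilted and $M\cong\operatorname{Hom}_H(T,I)$ with $I$ injective.*

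The last sentence is the theorem of [7]. We include a short proof of it which uses neither [6] nor [7].

**Corollary 1.2.** *An indecomposable algebra is generalized double tilted if and only if it has a faithful module which is the middle of only finitely many short chains.*

The closest earlier result known to us is that of Skowyrski [16], who obtained this characterization for *cycle-finite* algebras, that is, when no cycle in $\operatorname{ind}A$ contains a homomorphism from $\operatorname{rad}^\infty$. Corollary 1.2 removes that hypothesis. In contrast with the characterization of tilted algebras in [6], "faithful" cannot be weakened to "sincere" (Example 6.2). Also, (2) does not imply (1) (Example 6.3).

Section 2 collects background. Section 3 contains the main step: the finiteness assumption persists when $\tau$ is replaced by any of its powers. Section 4 deduces that $M$ may be enlarged by any module from its components. The main results are proved in Section 5, and Section 6 contains examples.

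Our use of additive functions along sectional paths is in the spirit of Liu's work [9]. The approximation of an infinite path by one finitely generated module is inspired by Ziegler's treatment of irreducible types [17]. For general background we refer to [1] and [4].

## 2. Preliminaries on module categories

We write $[X,Y]$ for the length of $\operatorname{Hom}(X,Y)$ over $R$. We write $E(X)$ for the middle term of the almost split sequence ending in $X$, and put $\tau^nX=0$ when this translate is undefined. The following facts are standard.

**(P1)** The translation $\tau$ is an equivalence $\underline{\operatorname{mod}}\,A\to\overline{\operatorname{mod}}\,A$. There are natural isomorphisms
$$\operatorname{Ext}^1(Y,X)\cong D\underline{\operatorname{Hom}}(\tau^-X,Y)\cong D\overline{\operatorname{Hom}}(X,\tau Y).$$
If $\operatorname{pd}Y\le1$, then $\tau Y=D\operatorname{Ext}^1(Y,A)$ and $\operatorname{Ext}^1(Y,X)\cong D\operatorname{Hom}(X,\tau Y)$.

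**(P2)** A faithful module $M$ cogenerates $A$ and generates $DA$. We have $\operatorname{pd}X\le1$ if and only if $\operatorname{Hom}(DA,\tau X)=0$. Hence $\operatorname{Hom}(M,\tau X)=0$ implies $\operatorname{pd}X\le 1$ and $\operatorname{Ext}^1(X,M)=0$. The dual statements also hold.

**(P3)** The functor $\operatorname{Hom}(-,N)$ is exact on an almost split sequence unless the left term is a summand of $N$, and dually. For $W$ indecomposable and nonprojective, the almost split classes are the nonzero elements of $\operatorname{Ext}^1(W,\tau W)$ killed by $\operatorname{rad}\operatorname{End}(W)$. They form one orbit under $\operatorname{Aut}(\tau W)$, and each is a pullback of any nonzero element of any $\operatorname{Ext}^1(Z,\tau W)$.

**(P4)** Composites of irreducible maps along sectional paths are nonzero [5]. On an infinite path of irreducible maps whose finite composites are nonzero, each module occurs only finitely often, and the lengths are unbounded (Harada–Sai).

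**(P5)** If $X,Y\in\operatorname{ind}A$ and $\operatorname{rad}^\infty(X,Y)\ne0$, then infinitely many $Z$ in the component of $X$ satisfy $\operatorname{Hom}(X,Z)\ne0\ne\operatorname{Hom}(Z,Y)$.

We need two results on components.

**Theorem 2.1** ([12, Section 3]; see also [11]). *A faithful, generalized standard, almost acyclic component is separating.*

**Theorem 2.2** ([10, Theorem 2.6, Lemma 2.3 and the proof of Lemma 3.2]). *Let $\mathcal C$ be a component of $\Gamma_A$.*

(a) *If $\mathcal C$ is almost acyclic, then only finitely many modules lie on paths in $\mathcal C$ between two given modules.*

(b) *Otherwise there is $Y\in\mathcal C$ such that, for infinitely many $X$, there are sectional paths from $Y$ to $X$ and from $X$ to $Y$.*

The finitely presented functors on $\operatorname{mod}A$ form an abelian category, and $D$ exchanges the covariant and contravariant ones [2].

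**Lemma 2.3.** *Let $Z_0\to Z_1\to\cdots$ be a sequence in $\operatorname{mod}A$ with colimit $Z_\infty$, and let $\Phi$ be a finitely presented covariant functor. There is a homomorphism $Z_\infty\to Q$, with $Q\in\operatorname{mod}A$, such that every element of $\Phi(Z_0)$ which vanishes in $\Phi(Q)$ vanishes in some $\Phi(Z_i)$. The same then holds for every factorization $Z_\infty\to Q'\to Q$ with $Q'\in\operatorname{mod}A$.*

*Proof.* Write $D\Phi$ as a quotient of $\operatorname{Hom}(-,Q_0)$. The modules $\operatorname{Hom}(Z_i,Q_0)$ have finite length. Hence their images in $\operatorname{Hom}(Z_0,Q_0)$ stabilize, and each element of the stable image extends to $Z_\infty$. Generators of that image give a map $Z_\infty\to Q=Q_0^d$. For large $i$, the image of $D\Phi(Q)$ in $D\Phi(Z_0)$ contains that of $D\Phi(Z_i)$. Now dualize. ∎

## 3. Homomorphisms and $\tau$-orbits

In Sections 3 and 4, $M$ is a faithful $A$-module which is the middle of only finitely many short chains. We call a pair $(M',M'')$ of modules *admissible* if $M$ is a direct summand of both, and almost all $X\in\operatorname{ind}A$ satisfy
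$$\operatorname{Hom}(X,M')=0\quad\text{or}\quad\operatorname{Hom}(M'',\tau X)=0.$$
Thus $(M,M)$ is admissible. If $(M',M'')$ is admissible, then so is $(DM'',DM')$ over $A^{\rm op}$.

**Theorem 3.1.** *Let $(M',M'')$ be admissible and $n\in\mathbb Z$. Then almost all $X\in\operatorname{ind}A$ satisfy $\operatorname{Hom}(X,M')=0$ or $\operatorname{Hom}(M'',\tau^nX)=0$.*

The proof occupies this section. Suppose the statement fails, and choose a counterexample $n\neq1$ with $|n-1|$ minimal. Put
$$F=\operatorname{Hom}(-,M'),\qquad f(X)=[X,M'],\qquad e(X)=[M'',\tau^nX].$$
Call $X\in\operatorname{ind}A$ *critical* if $f(X)e(X)\ne0$. There are infinitely many critical modules. Let $(p,q)=(f,e)$ if $n\ge2$, and $(p,q)=(e,f)$ if $n\le0$. By minimality,
$$p(X)\,q(\tau^-X)=0\qquad\text{for almost all }X.\tag{3.1}$$

Consider the finite set of indecomposable modules $X$ which are projective, injective or summands of $M'\oplus M''$, or violate (3.1), or satisfy $f(X)[M'',\tau X]\neq0$. Call a module *exceptional* if its distance in $\Gamma_A$ from this set is at most $2|n|+8$. There are finitely many exceptional modules. Call a module *good* if it is critical and not exceptional.

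Near a good module, (3.1) holds and $p,q$ are additive on almost split sequences. A good module $Y$ has $\operatorname{pd}Y\le1$ and $\operatorname{Ext}^1(Y,M)=0$, by (P2).

**Lemma 3.2.** (a) *Let $W$ be good. Then $p(\tau W)=0=q(\tau^-W)$, and $W$ has a critical immediate predecessor and a critical immediate successor. Every critical immediate predecessor $W'$ has $q(W')\ge q(W)$.*

(b) *After passing to $A^{\rm op}$ if necessary, there are pairwise nonisomorphic good modules $W_i$, $i\ge-1$, with $E(W_i)=W_{i-1}\oplus\tau W_{i+1}$ for $i\ge0$.*

*Proof.* (a) The first assertion is (3.1). It gives $p(E(W))=p(W)$, so some immediate predecessor $W'$ has $p(W')>0$. For any such $W'$ we have $q(\tau^-W')=0$, and hence $q(W')=q(E(\tau^-W'))\ge q(W)$. The argument for successors is symmetric.

(b) By (a), paths of good modules are sectional, and by (P4) they do not repeat modules. From any good module we can follow critical successors either forever or until we reach an exceptional module. So König's lemma gives an infinite path of good modules, directed either forwards or backwards. The assignment $X\mapsto D\tau^nX$ reverses paths and sends critical modules to critical modules for $(DM'',DM')$ and the same $n$. We may therefore assume that the path is $W_0\to W_1\to\cdots$.

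The sequence $q(W_i)$ does not increase, so we may assume it is constant. Then $E(\tau^-W_i)=W_{i+1}\oplus C_i$ with $q(C_i)=0$. Hence $E(W_i)=\tau W_{i+1}\oplus W_{i-1}\oplus L_i$, where $L_i$ is a summand of $\tau C_i$. Each indecomposable summand $L$ of $L_i$ has $q(\tau^-L)=0$, and so $q(L)\ge q(W_i)>0$. Additivity gives
$$q(\tau W_i)=q(\tau W_{i+1})+q(L_i).$$
Thus $L_i=0$ for large $i$, and we renumber. ∎

Put $X_i=\tau W_{i+1}$. Choose inductively irreducible maps forming almost split sequences
$$0\to X_i\xrightarrow{(a_i,\,-x_i)}W_i\oplus X_{i+1}\xrightarrow{(w_i,\,a_{i+1})}W_{i+1}\to0 .$$
The resulting squares are pushouts and pullbacks. So the maps $a_i$ are all injective with the same cokernel, or all surjective with the same kernel. Let $U$ be their common cone in $D^b(\operatorname{mod}A)$. We obtain triangles
$$X_i\xrightarrow{a_i}W_i\xrightarrow{\pi_i}U\xrightarrow{\xi_i}X_i[1].$$
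Here $\pi_{i+1}w_i=\pi_i$ and $x_i\xi_i=\xi_{i+1}$, and $\xi_i\pi_{i+1}$ is an almost split class. In particular, all $\pi_i$ and $\xi_i$ are nonzero. We suppress shifts of maps in the notation.

**Lemma 3.3.** *Let $g:Z\to U$ with $Z\in\operatorname{mod}A$, and let $i\ge 0$. Then either $g$ factors through $\pi_i$, or $\pi_{i+1}$ factors through $g$, but not both.*

*Proof.* If $\xi_ig=0$, the first alternative holds. Otherwise (P3) gives $s$ with $\xi_igs=\xi_i\pi_{i+1}$. Then $gs=\pi_{i+1}(1+w_it)$ for some $t:W_{i+1}\to W_i$, and $1+w_it$ is invertible. The alternatives exclude each other because $\xi_i\pi_{i+1}\ne0$. ∎

**Lemma 3.4.** (a) *All $F(w_i)$, $i\geq 0$, are isomorphisms. If they are used to identify the modules $F(W_i)$, then every map $W_0\to W_j$ acts on $F(W_0)$ invertibly or nilpotently.*

(b) *There is a module $Z^W$, with no summand $W_i$ for $i\ge0$, such that every map from $W_0$ to an indecomposable module which is not good factors through $\operatorname{add}Z^W$.*

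(c) *There is a module $Z^X$, with no summand $X_i$ for $i\ge0$, such that every map $X_0\to N$, with $N$ indecomposable and $\tau^-N$ not good, factors through $\operatorname{add}Z^X$.*

*Proof.* Let $(V_i,\Theta)$ be either $(W_i,DF)$ or $(\tau^nW_i,\operatorname{Hom}(M'',-))$. Then $\Theta$ is exact on the almost split sequences starting or ending at $V_i$, and $\Theta(V_i)\ne0$. By Lemma 3.2(a), either $\Theta(\tau V_i)=0$ for all $i$, or $\Theta(\tau^-V_i)=0$ for all $i$. So $\Theta$ turns irreducible maps $V_i\to V_{i+1}$ into isomorphisms.

Let $v:V_0\to V_j$ be a composite of such maps, and let $u:V_0\to V_j$ be arbitrary. In the first case, factoring repeatedly through right almost split maps gives $u=v\epsilon+u'$. Here $\epsilon\in\operatorname{End}(V_0)$ and $u'$ factors through a sum of modules $\tau V_i$. In the second case, left almost split maps give $u=\epsilon v+u'$. Here $\epsilon\in\operatorname{End}(V_j)$ and $u'$ factors through a sum of modules $\tau^-V_i$. In both cases $\Theta(u')=0$. This proves (a).

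If $\Theta(u)=0$, then $\epsilon$ is not invertible. It therefore factors through a sum of copies of $V_{-1}$ and of modules $\tau V_i$. Hence $u$ factors through a module with no summand $V_i$, $i\ge0$.

The maps $y$ with source $V_0$ and $\Theta(y)=0$ form a finitely generated subfunctor of $\operatorname{Hom}(V_0,-)$, since $\Theta$ is finitely presented. Apply the preceding observation to the components of a generator. We obtain a module $Z_\Theta$, with no summand $V_i$ for $i\ge 0$, such that all these maps factor through $\operatorname{add}Z_\Theta$.

Let $Z_1,Z_2$ be the modules obtained for the two choices of $\Theta$. Let $Z^W$ be the direct sum of $Z_1$, $\tau^{-n}Z_2$ and all exceptional modules. A map $y:W_0\to Z$ with $f(Z)=0$ factors through $\operatorname{add}Z_1$. If $e(Z)=0$, then $\tau^ny$ factors through $\operatorname{add}Z_2$. By (P1), $y$ then factors through a sum of copies of $\tau^{-n}Z_2$ and of translates, by at most $|n|$ steps, of projective or injective modules. These translates are exceptional, which proves (b).

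For (c), apply (b) to the path starting at $W_1$, obtaining a module $Z$, and put $Z^X=\tau Z\oplus DA$. ∎

Let $X_\infty$ and $W_\infty$ be the colimits of the $X_i$ and the $W_i$. Given a finitely generated quotient $X'$ of $X_\infty$, let $Y'$ be the pushout of $W_0\leftarrow X_0\to X'$. There are compatible maps $y_i:W_i\to Y'$, which are surjective for large $i$. Let $\xi':U\to X'[1]$ be the image of $\xi_0$.

**Lemma 3.5.** *The quotient $X'$ can be chosen so that the following statements hold.*

1. *$\xi'\neq0$, and there is a triangle $X'\to Y'\xrightarrow{\pi'}U\xrightarrow{\xi'}X'[1]$ with $\pi'y_i=\pi_i$.*
2. *If $g:Z^W\to U$ and $\xi'g=0$, then $\xi_ig=0$ for some $i$.*
3. *For every $y:X_0\to Z^X$ there is $s\in\operatorname{rad}^2(X',Z^X)$ with $y\xi_0=s\xi'$.*
4. *$F(y_0)$ is an isomorphism.*
5. *$F$ is nonzero on exactly one summand in a decomposition of $Y'$ into indecomposables.*

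*Proof.* We apply Lemma 2.3 finitely many times, to the sequences $(X_i)$ and $(W_i)$. We take for $X'$ the image of $X_\infty$ in the direct sum of all the modules $Q$ obtained. Each of the maps $W_\infty\to Q$ then factors through $Y'$.

For (1), use $\operatorname{Hom}(U,-[1])$ and $\operatorname{Hom}(A,-)$ on $(X_i)$. The latter ensures that $\operatorname{Ker}a_0$ embeds in $X'$, so the pushout preserves the cone. For (2), use $\operatorname{Ext}^1(Z^W,-)$ on $(X_i)$.

For (3), no $X_i$ is a summand of $Z^X$. Factoring through the left almost split maps therefore gives $y\xi_0=y^{(i)}\xi_i$ with $y^{(i)}:X_i\to Z^X$. For large $i$, every map $X_i\to Z^X$ lies in $\operatorname{rad}^2$. Now use the functor $D\operatorname{rad}^2(-,Z^X)$.

For (4), the functor $DF$ on $(W_i)$ gives surjectivity. Injectivity follows from Lemma 3.4(a), since $y_i$ is onto for large $i$.

For (5), use on $(W_i)$ the finitely presented functor
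$$Z\longmapsto\operatorname{Coker}\big(\operatorname{Hom}(W_0,Z)\to\operatorname{Hom}_R(F(Z),F(W_0))\big).$$
Together with (4), it shows that every map $W_0\to Y'$ acts on $F(W_0)$ in the same way as some map $W_0\to W_j$. Apply this to $\varepsilon y_0$, where $\varepsilon\in\operatorname{End}(Y')$ is idempotent. By Lemma 3.4(a), $F(\varepsilon)$ is $0$ or $1$. ∎

Fix such a quotient $X'$. Let $\mathcal I$ be the ideal of maps factoring through direct sums of indecomposable modules which are not good.

**Lemma 3.6.** *Let $Y\in\operatorname{mod}A$, and let $\pi:Y\to U$ factor through $\pi'$.*

(a) *If $u:W_0\to Y$ and $\pi u=\pi_0$, then $u\notin\mathcal I$.*

(b) *Suppose $\pi$ is right minimal and $\pi_1$ factors through $\pi$. Then every indecomposable summand of $Y$ is good, and $\pi_1$ factors through the restriction of $\pi$ to it.*

*Proof.* (a) Suppose $u\in\mathcal I$. By Lemma 3.4(b), $u=\sum t_ls_l$ with $s_l:W_0\to Z^W$. Since $\xi'\pi t_l=0$, Lemma 3.5(2) shows that $\pi t_l$ factors through some $\pi_i$. No $W_j$ with $j\geq0$ is a summand of $Z^W$, so the right almost split maps give $\pi t_l=\pi_0t_l'$. Thus $\pi_0=\pi_0\sum t_l's_l$, where $\sum t_l's_l$ is a radical endomorphism of $W_0$. This forces $\pi_0=0$, a contradiction.

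(b) Apply Lemma 3.3 with $i=0$ to the restrictions of $\pi$ to the summands. They cannot all factor through $\pi_0$. So $\pi_1$, and hence $\pi_0$, factors through one of them. By right minimality, none of them factors through $\pi_0$. Therefore $\pi_1$ factors through each of them, and (a) shows that each summand is good. ∎

Call a pair $(Y,\pi)$ *straight* if the following conditions hold:

- $Y$ is good and $f(Y)=f(W_0)$;
- $\pi:Y\to U$ factors through $\pi'$;
- there is a triangle $X\xrightarrow{a}Y\xrightarrow{\pi}U\xrightarrow{\xi}X[1]$ in which $a$ is irreducible and $X$ has no good summand.

**Lemma 3.7.** *There is a straight pair $(Y,\pi)$ such that, for all large $i$, some epimorphism $\varphi:W_i\to Y$ satisfies $\pi\varphi=\pi_i$.*

*Proof.* Write $X'=X\oplus X''$ and $\xi'=(\xi,0)$, with $\xi:U\to X[1]$ left minimal. Then $X\ne0$ and $Y'=Y\oplus X''$. We have a triangle $X\xrightarrow{a}Y\xrightarrow{\pi}U\xrightarrow{\xi}X[1]$ with $a$ radical and $\pi$ right minimal. The components of the $y_i$ give the required epimorphisms.

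By Lemma 3.6(b), all summands of $Y$ are good. By Lemma 3.5(4) and (5), $Y$ is indecomposable and $f(Y)=f(W_0)$.

Let $X=N\oplus N'$ be any decomposition with $N$ indecomposable, and let $\rho:X\to N$ be the projection. Suppose $\tau^-N$ is not good. Then Lemmas 3.4(c) and 3.5(3) give $\rho\xi=s\xi$ with $s$ radical, contradicting left minimality. So $\tau^-N$ is good, and hence $N$ is not.

Choose a critical immediate predecessor $Y_1$ of $\tau^-N$ and an irreducible map $b:N\to Y_1$. By (3.1), $\tau^-Y_1$ is not critical. The same two lemmas give $b\rho\xi=s\xi$ with $s\in\operatorname{rad}^2(X,Y_1)$. Hence $b\rho-s$ factors through $a$, and so $a|_N\notin\operatorname{rad}^2$.

This holds for every indecomposable summand $N$ of $X$. Consequently a lifting of $a$ to $E(Y)$ is a split monomorphism, and $a$ is irreducible. ∎

Given a straight pair $(Y,\pi)$, complete $a$ to an almost split sequence
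$$0\to\tau Y\xrightarrow{(a^-,\,-x)}Y^-\oplus X\xrightarrow{(\iota,\,a)}Y\to0 ,$$
and put $\pi^-=\pi\iota$. As before, there is a triangle
$$\tau Y\xrightarrow{a^-}Y^-\xrightarrow{\pi^-}U\xrightarrow{\zeta}\tau Y[1]$$
in which $x\zeta=\xi$ and $\zeta\pi$ is an almost split class.

**Lemma 3.8.** *Let $(Y,\pi)$ be straight and $i\ge2$. Let $\varphi:W_i\to Y$ be an epimorphism with $\pi\varphi=\pi_i$. Then $(Y^-,\pi^-)$ is straight, and there is an epimorphism $\varphi^-:W_{i-1}\to Y^-$ with $\pi^-\varphi^-=\pi_{i-1}$.*

*Proof.* Put $\delta=\xi_{i-1}\pi\in\operatorname{Ext}^1(Y,\tau W_i)$. By (P1), we regard $\delta$ as a functional $\langle\delta,-\rangle$ on $\operatorname{Hom}(W_i,Y)$. Since $\delta\varphi$ is an almost split class, there is an automorphism $\epsilon$ of $W_i$ such that $\psi=\varphi\epsilon$ satisfies $\langle\delta,\psi\rangle\neq0$.

*The map $\tau\psi$ is onto.* Let $K=\operatorname{Ker}\psi$. The map $F(\psi)$ is injective and $f(Y)=f(W_i)$, so it is bijective. Since $M$ is a summand of $M'$ and $\operatorname{Ext}^1(Y,M)=0$, we get $\operatorname{Hom}(K,M)=0$. Faithfulness gives $\operatorname{Hom}(K,A)=0$. Therefore $\tau\psi=D\operatorname{Ext}^1(\psi,A)$ is an epimorphism $X_{i-1}=\tau W_i\to\tau Y$.

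*We have $\delta r\psi=0$ for all $r\in\operatorname{rad}\operatorname{End}(Y)$.* Otherwise Lemma 3.3 gives $\pi\varphi=\pi_i=\pi r\varphi s$ for some $s\in\operatorname{End}(W_i)$. Then $\varphi-r\varphi s$ factors through $X$, and so lies in $\mathcal I$. As $r$ is nilpotent, it follows that $\varphi\in\mathcal I$. This contradicts Lemma 3.6(a), applied to $\varphi w_{i-1}\cdots w_0$.

*Construction of $\varphi^-$.* By naturality in (P1), the class $(\tau\psi)\delta\in\operatorname{Ext}^1(Y,\tau Y)$ is the functional $r\mapsto\langle\delta,r\psi\rangle$ on $\operatorname{End}(Y)$. It is nonzero and vanishes on the radical, so it is an almost split class. Hence $v(\tau\psi)\xi_{i-1}\pi=\zeta\pi$ for an automorphism $v$ of $\tau Y$. It follows that
$$v(\tau\psi)\xi_{i-1}=\zeta+s\xi=(1+sx)\zeta$$
for some $s:X\to\tau Y$. The map $1+sx$ is invertible. So we have an epimorphism $\chi:X_{i-1}\to\tau Y$ with $\chi\xi_{i-1}=\zeta$.

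Complete $\chi$ and $1_U$ to a morphism of triangles. This gives $\varphi^-:W_{i-1}\to Y^-$ with $\pi^-\varphi^-=\pi_{i-1}$. The cohomology sequences show that $\varphi^-$ is onto. In particular, $Y^-\ne0$ and $f(Y^-)\le f(W_0)$.

*The pair $(Y^-,\pi^-)$ is straight.* The map $\pi^-$ is right minimal because $a^-$ is radical. Let $L$ be an indecomposable summand of $Y^-$. By Lemma 3.6(b), $L$ is good and $\pi_1$ factors through $L$.

If $n\ge2$, then $F(X_1)=0$. So every map $W_1\to M'$ factors through $\pi_1$, and hence through a fixed map $W_1\to L$. This gives $f(L)\ge f(W_0)$. If $n\le0$, then $f=q$, and Lemma 3.2(a) gives $f(L)\ge f(Y)=f(W_0)$.

In both cases $Y^-$ is indecomposable and $f(Y^-)=f(W_0)$. Finally, $a^-$ is irreducible and $\tau Y$ is not good. ∎

*Proof of Theorem 3.1.* Start from the pair in Lemma 3.7 and iterate $(Y,\pi)\mapsto(Y^-,\pi^-)$. This construction does not depend on $i$. By Lemma 3.8 it produces an infinite path
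$$\cdots\to Y^{(2)}\to Y^{(1)}\to Y^{(0)}=Y$$
of good modules, and $Y^{(i-1)}$ is a quotient of $W_1$ for all large $i$. The path is sectional and its lengths are bounded. This contradicts (P4). ∎

## 4. The components containing $M$

Fix an admissible pair $(M',M'')$, and let $\mathcal F$ be the class of modules $Y$ such that $(M'\oplus Y,M'')$ is admissible. Equivalently, $\operatorname{Hom}(X,Y)=0$ for almost all $X\in\operatorname{ind}A$ with $\operatorname{Hom}(M'',\tau X)\neq0$. The class $\mathcal F$ is closed under submodules and extensions, and it contains $M$ and $A$.

**Lemma 4.1.** *The class $\mathcal F$ is closed under successors in $\Gamma_A$.*

*Proof.* Let $Y\in\mathcal F$ be indecomposable. Apply Theorem 3.1 with $n=0$ to $(M'\oplus Y,M'')$. For almost all $X$ with $\operatorname{Hom}(M'',\tau X)\ne0$, we obtain
$$\operatorname{Hom}(\tau X,Y)=0,\qquad\operatorname{Hom}(X,Y\oplus A)=0.$$
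For such $X$, (P1) gives $\operatorname{Hom}(X,\tau^-Y)=0$. If $Y$ is not injective, it follows that $\tau^-Y$ and $E(\tau^-Y)$ lie in $\mathcal F$.

Suppose $Y$ is injective with socle $S$. For such $X$ we have $\operatorname{Hom}(S,\tau X)=0$, hence $\operatorname{Ext}^1(X,S)=0$ and $\operatorname{Hom}(X,Y/S)=0$. So $Y/S\in\mathcal F$. ∎

Recall that $X$ is *left stable* if $\tau^kX\neq0$ for all $k\ge0$.

**Lemma 4.2.** *Let $\cdots\to W_1\to W_0$ be a path of left stable modules in $\Gamma_A$ on which each module occurs only finitely often. Assume $\operatorname{Hom}(W_i,M')\ne0$ for all $i$. Then, for large $N$, there is no path of left stable modules from a module $T$ with $\operatorname{Hom}(M'',T)\neq0$ to $W_N$.*

*Proof.* Put $h=[M'',-]$. By Theorem 3.1, we may take $N$ so large that $h(W_i)=0$ for $i\ge N$. Suppose such a path exists. For an arrow $T\to T'$ between left stable modules,
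$$h(\tau^kT)\le h(\tau^kT')+h(\tau^{k+1}T').$$
So $h(\tau^{k_N}W_N)>0$ for some $k_N\ge0$, and necessarily $k_N\ge1$. For $k\ge1$ we also have
$$h(\tau^kW_i)\le h(\tau^kW_{i+1})+h(\tau^{k-1}W_{i+1}).$$
We thus obtain integers $k_N\ge k_{N+1}\ge\dots\ge1$ with $h(\tau^{k_i}W_i)>0$. They are eventually constant, which contradicts Theorem 3.1. ∎

The next lemma uses a truncated Coxeter transformation, which is available in any global dimension. Let $r$ be the rank of $K_0(A)$.

**Lemma 4.3.** *For almost all left stable $Y$ with $\operatorname{Hom}(M,Y)\ne0$, there is $j\in\{1,\dots,r\}$ with $\operatorname{Hom}(M,\tau^jY)\ne0$.*

*Proof.* Put $Y_j=\tau^jY$. Apply Theorem 3.1 to $(M,M)$. After discarding finitely many $Y$, we have $\operatorname{Hom}(Y_j,M)=0$ for $-1\le j\le r$. Hence $\operatorname{id}Y_j\le1$ and $\operatorname{Ext}^1(M,Y_j)=0$ for $0\le j\le r$. Suppose that $\operatorname{Hom}(M,Y_j)=0$ for $1\le j\le r$.

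Let
$$\chi(N,Z)=\sum_{k=0}^2(-1)^k\operatorname{length}_R\operatorname{Ext}^k(N,Z).$$
Then $\chi(-,Y_j)$ is additive on short exact sequences. Let $v_j\in\mathbb Q^r$ list its values on the simple modules.

Take a minimal injective resolution $0\to Y_j\to I^0\to I^1\to0$. The vector $v_j$ determines linearly the differences of the multiplicities of the indecomposable injectives in $I^0$ and $I^1$. For $j\ge1$ we have $\operatorname{Hom}(DA,Y_j)=0$. So, with $\nu^-=\operatorname{Hom}(DA,-)$, the sequence
$$0\to\nu^-I^0\to\nu^-I^1\to Y_{j-1}\to0$$
is exact. Since $\operatorname{Ext}^2(-,Y_{j-1})=0$, we get
$$\chi(S,Y_{j-1})=\chi(S,\nu^-I^1)-\chi(S,\nu^-I^0)$$
for each simple module $S$. Thus $v_{j-1}=\Psi v_j$ for a linear map $\Psi$ depending only on $A$.

By the Cayley–Hamilton theorem, $v_0=\Psi^rv_r$ lies in the span of $v_1,\dots,v_r$. But $\chi(M,Y_j)=0$ for $1\le j\le r$, whereas $\chi(M,Y_0)=[M,Y]>0$. This is a contradiction. ∎

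**Proposition 4.4.** *The class $\mathcal F$ is closed under $\tau$ and under predecessors in $\operatorname{ind}A$.*

*Proof.* Suppose $Y\in\mathcal F$ is indecomposable and $\tau Y\notin\mathcal F$. By Theorem 3.1 with $n=2$, almost all $X$ with $\operatorname{Hom}(M'',\tau X)\neq0$ satisfy $\operatorname{Hom}(\tau^-X,Y)=0$, and hence $\operatorname{Ext}^1(Y,X)=0$. If $\operatorname{pd}Y\le1$, then (P1) would give $\tau Y\in\mathcal F$. So $\operatorname{pd}Y\ge2$, and $\operatorname{Hom}(M,\tau Y)\ne0$ by (P2).

Some indecomposable summand $Z$ of $E(Y)$ is not in $\mathcal F$. Let $\mathcal D$ consist of $Z$ and its predecessors in $\Gamma_A$. By Lemma 4.1, $\mathcal D$ is disjoint from $\mathcal F$. So it contains no projective module and no summand of $M$. In particular, it is closed under $\tau$ and consists of left stable modules.

The right almost split maps ending in $\mathcal D$ are onto. We can therefore choose a path $\cdots\to W_1\to W_0=Z$ in $\mathcal D$ all of whose composites to $Y$ are nonzero. Similarly, lifting a nonzero map $M\to\tau Y$ repeatedly and using (P4), we find infinitely many $T\in\mathcal D$ with $\operatorname{Hom}(M,T)\ne0$.

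We claim that for every $N$ there are $T\in\mathcal D$ and $k\ge N$ with $\operatorname{Hom}(M,\tau^kT)\neq0$. Let $\mathcal E$ be the finite set of exceptions in Lemma 4.3. If one of the infinitely many modules $T$ just found has no $\tau^kT$, $k\geq0$, in $\mathcal E$, iterate that lemma. Otherwise infinitely many of them have the form $\tau^{-k}L$ for a single $L\in\mathcal E$, and we take two whose exponents differ by at least $N$. This proves the claim.

There are now paths in $\mathcal D$
$$\tau^kT\rightsquigarrow\tau^kZ\rightsquigarrow\tau^NZ\to\tau^{N-1}W_1\to\dots\to W_N .$$
They contradict Lemma 4.2 for the admissible pair $(M\oplus Y,M)$. So $\mathcal F$ is closed under $\tau$.

Finally, $\mathcal F$ is a torsion-free class. Let $X$ be indecomposable with a nonzero map to a module in $\mathcal F$, and let $0\to tX\to X\to C\to0$ be its torsion sequence. Then $C\ne0$ and $\tau C\in\mathcal F$. Hence $\operatorname{Hom}(tX,\tau C)=0$, and the sequence splits by (P1). Thus $X=C\in\mathcal F$. ∎

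Let $\mathcal C$ be the union of the components of $\Gamma_A$ which contain a summand of $M$.

**Corollary 4.5.** *Let $Y',Y''\in\operatorname{add}\mathcal C$. Then only finitely many $X\in\operatorname{ind}A$ satisfy $\operatorname{Hom}(Y'',X)\ne0\ne\operatorname{Hom}(X,Y')$.*

*Proof.* By Lemma 4.1 and Proposition 4.4, $\mathcal C\subseteq\mathcal F$ for every admissible pair. So $(M\oplus Y',M)$ is admissible. By the dual statement, so is $(M\oplus Y',M\oplus Y'')$. Apply Theorem 3.1 with $n=0$. ∎

## 5. Proofs of Theorem 1.1 and Corollary 1.2

**$(1)\Rightarrow(2)$.** For $X\in\operatorname{ind}B$, the module $\tau_BX$ embeds in $\tau_AX$ [1, VIII.5.2]. So a short chain over $B$ yields one over $A$ with the same $X$.

**$(3)\Rightarrow(2)$.** The module $X$ of a short chain lies in the convex hull, because of the path $M\to\tau X\to E(X)\to X\to M$.

**$(4)\Rightarrow(3)$.** By (S2), a path in $\operatorname{ind}B$ between summands of $M$ stays in one $\mathcal C_j$. By (S1), it refines to a path in $\Gamma_B$. Apply Theorem 2.2(a).

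**$(2)\Rightarrow(4)$.** We work over $B$, where $M$ is faithful. Let $\mathcal C_1,\dots,\mathcal C_m$ be the components containing summands of $M$. By Corollary 4.5 and (P5), they are generalized standard and there are no nonzero maps between different ones. By Corollary 4.5, Theorem 2.2(b) and (P4), they are almost acyclic.

Put $B_j=B/\operatorname{ann}\mathcal C_j$. Then $\mathcal C_j$ is a faithful, generalized standard, almost acyclic component of $\Gamma_{B_j}$. By Theorem 2.1, $B_j$ is generalized double tilted with connecting component $\mathcal C_j$. It remains to prove that $B=B_1\times\dots\times B_m$.

Let $J=\operatorname{ann}\mathcal C_1$, and let $N$ be a $B$-module with no nonzero maps to or from $\mathcal C_1$. We first show that $N=NJ$. Suppose $N'$ is an indecomposable summand of $N/NJ$. Apply (S1)–(S3) over $B_1$ to a projective cover and an injective envelope of $N'$. This shows that $N'$ has a nonzero map to or from $\mathcal C_1$. Maps to $\mathcal C_1$ are excluded, so $N'\notin\mathcal C_1$ and $\operatorname{Hom}(L_0,N')\neq0$ for some $L_0\in\mathcal C_1$.

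By (P5), infinitely many $L\in\mathcal C_1$ satisfy $\operatorname{Hom}(L_0,L)\ne0\ne\operatorname{Hom}(L,N')$. The module $B_1$ embeds in a module from $\operatorname{add}\mathcal C_1$. So, by Corollary 4.5, we can choose such an $L$ with $\operatorname{Hom}(L,B_1)=0$. Then (P1) gives
$$\operatorname{Hom}_B(J,\tau L)\cong\operatorname{Ext}^1_B(B_1,\tau L)=0,$$
where the isomorphism holds because $\tau L$ is a $B_1$-module. Since $J$ generates $NJ$, we obtain $\operatorname{Hom}(NJ,\tau L)=0$ and $\operatorname{Ext}^1(L,NJ)=0$. A nonzero map $L\to N'$ therefore lifts to $N$, a contradiction.

So $N=NJ$, and no simple quotient $S$ of $N$ is a composition factor of a module in $\mathcal C_1$. By (P1), $\operatorname{Ext}^1(S,L)=0$ for all $L\in\mathcal C_1$. Hence the kernel of $N\to S$ again has no nonzero maps to or from $\mathcal C_1$. By induction on length, $N$ shares no composition factor with $\mathcal C_1$.

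The same argument applies to every $\mathcal C_j$, so these components have pairwise disjoint supports. Let $1=e_1+\dots+e_m$ be a corresponding decomposition into orthogonal idempotents. For $i\ne j$, the set $e_iBe_j$ annihilates $M$ and is therefore zero. Thus $B=\prod e_jBe_j=\prod B_j$.

**The case of no short chains.** As in $(1)\Rightarrow(2)$, the faithful $B$-module $M$ is the middle of no short chain over $B$. Write $X\preceq Y$ if there is a path, possibly trivial, from $X$ to $Y$ in $\operatorname{ind}B$. Write $X\preceq M$ if this holds for some summand $Y$ of $M$.

Let $X\to Y$ be a nonzero map in $\operatorname{ind}B$ with $\operatorname{Hom}(X,M)=0\ne\operatorname{Hom}(Y,M)$. Let $tY\neq0$ be the torsion part of $Y$ for the torsion class generated by $X$. Then $Y/tY$ has an indecomposable summand $C$ with $\operatorname{Hom}(C,M)\ne0$. We have $\operatorname{pd}C\le1$ by (P2), and $\operatorname{Ext}^1(C,tY)\neq0$ because $Y$ is indecomposable. Since $tY$ is filtered by quotients of $X$, there is a nonsplit sequence
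$$0\to X\to Y_1\to C\to0 .$$
As $\operatorname{Hom}(X,C)=0$, the module $Y_1$ is indecomposable. Also $\operatorname{Hom}(Y_1,M)\ne0$, so $\operatorname{Hom}(M,\tau Y_1)=0$.

Recall that $\operatorname{Hom}(M,\tau Z)=0$ is equivalent to $\operatorname{Ext}^1(Z,\operatorname{Fac}M)=0$ [8]. Since $\operatorname{pd}C\le1$, this property passes from $Y_1$ to $X$. Moreover, a nonzero map into $X$ gives a nonzero map into $Y_1$. Induction along paths yields
$$\operatorname{Hom}(M,\tau X)=0\qquad\text{for all }X\preceq M.\tag{5.1}$$

Consider a path $X_0\to\dots\to X_k=\tau Z$ with $Z\preceq M$. We claim that $\operatorname{Hom}(M,X_i)=0$ for all $i$. Otherwise take the last $i$ for which this fails. No later map on the path factors through an injective module. So (P1) gives $\tau^-X_i\preceq Z$, contradicting (5.1). This proves the claim, and the same reasoning now gives $\tau^-X_0\preceq Z$.

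Let $\Sigma$ consist of those $X\preceq M$ for which there is no nonprojective $Z\preceq M$ with $X\preceq\tau Z$. By the claim, $\Sigma$ contains the summands of $M$, so it is sincere. It is convex in $\operatorname{ind}B$ and never contains both $X$ and $\tau X$. Let $X\to S$ be an arrow of $\Gamma_B$ with $S\in\Sigma$ and $X\notin\Sigma$. The previous paragraph shows that $X$ is not injective and $S\preceq\tau^-X\preceq M$, so $\tau^-X\in\Sigma$.

These are the axioms of a slice. By Ringel's theorem [14, (4.2)], [15], we have $B=\operatorname{End}_H(T)$ and $\operatorname{add}\Sigma=\operatorname{add}\operatorname{Hom}_H(T,DH)$, with $H$ hereditary and $T$ tilting. This completes the proof of Theorem 1.1. ∎

*Proof of Corollary 1.2.* One implication is $(2)\Rightarrow(4)$. Conversely, a connecting component is faithful [11, Section 1], so some finite direct sum of its modules is faithful. Apply $(4)\Rightarrow(2)$ to that sum. ∎

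## 6. Examples

Let $K$ be a field. We write $S_j$, $P_j$ and $I_j$ for the simple, projective and injective modules at a vertex $j$.

**Example 6.1.** Let $t\ge3$, and let $A$ be the radical square zero algebra of the quiver
$$1\Rrightarrow2\to3\to\dots\to t\Rrightarrow t+1,$$
with three arrows at each end. Its indecomposable modules are those of the two $3$-Kronecker algebras, the simple modules, and $P_2,\dots,P_{t-1}$. The module
$$M=P_1\oplus\dots\oplus P_{t-1}\oplus I_{t+1}$$
is faithful.

Over the first Kronecker algebra, only $P_1$ and $S_2$ have nonzero maps to $M$. Every module $X$ over the second has $\operatorname{Hom}(M,\tau X)=0$. Moreover, $\tau S_j=S_{j+1}$ for $2\le j\le t-1$. So $M$ is the middle of exactly $t-2$ short chains, namely $S_j\to M\to S_{j+1}$ for these $j$.

The algebra $A$ is wild, is not cycle-finite, and has global dimension $t$. Neither [7] nor [16] applies to it.

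**Example 6.2.** Let $A$ be the radical square zero algebra with two arrows $1\to2$ and one arrow $2\to1$. Its indecomposable modules are the Kronecker modules and the projective-injective module $P_2$. The module $M=P_1$ is sincere. Only $S_2$, $P_1$ and $P_2$ have nonzero maps to it, and $\tau S_2=S_1$. So $M$ is the middle of exactly one short chain.

A faithful component must contain $P_2$. The component of $P_2$ contains $P_1$ and $S_1$, and $\operatorname{rad}^\infty(P_1,S_1)\neq0$. Hence $A$ is not generalized double tilted, and Corollary 1.2 fails for sincere modules.

**Example 6.3.** Let $A=K[x,y]/(x,y)^2$, and let $M$ be the simple module. Then $B=K$, so statements (2)–(4) of Theorem 1.1 hold. However, each of the infinitely many nonprojective indecomposable $A$-modules gives a short chain with middle $M$.
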